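\documentclass[a4paper,USenglish,numberwithinsect,cleveref]{lipics-v2021}
\hideLIPIcs
\nolinenumbers
\usepackage{amsmath,amssymb}

\title{Strong Linearizability:\\Decidability and Complexity for Finite-State Libraries}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Strong Linearizability: Decidability and Complexity}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Concurrency}
\keywords{strong linearizability, forward simulation, parameterized verification}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\CM}{\mathcal{C}}
\newcommand{\init}{\mathrm{in}}
\newcommand{\op}[1]{\mathsf{#1}}
\newcommand{\old}{\mathit{old}}
\newcommand{\new}{\mathit{new}}
\newcommand{\aud}{\mathit{aud}}
\newcommand{\ExpTime}{\textsc{ExpTime}}
\newcommand{\topic}[1]{\smallskip\noindent{\bfseries #1~}}

\begin{document}
\maketitle

\begin{abstract}
A concurrent library is \emph{strongly linearizable} iff its executions can be linearized online, without ever revising the order chosen so far. We settle whether this property can be decided for finite-state libraries. With unboundedly many threads it is undecidable for \emph{every} nontrivial, strongly connected finite type, even if the library is known to be linearizable. For the one-bit register, this holds for deterministic wait-free libraries whose operations take at most three steps. With a given number of threads, the problem is \ExpTime-complete for each of these types. On the positive side, strong linearizability is decidable for unboundedly many threads if the type is \emph{monotone}, as are test-and-set, consensus, and bounded max registers. For read-modify-write types we obtain an exact boundary: the problem is decidable iff the object can never return to a state that it has left.
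\end{abstract}

\section{Introduction}

Linearizability lets the client of a concurrent library pretend that operations take effect one at a time~\cite{HW90}. The order in which they do so may be chosen with hindsight. Consider a register that holds $0$, with two pending operations $p_0$ and $p_1$ that both write $1$, and suppose that a read returns $1$. For $b\in\{0,1\}$, continue as follows: $p_{1-b}$ returns, a write of $0$ runs to completion, and another read returns $1$. Both continuations are linearizable, because $p_{1-b}$ explains the first read and $p_b$ explains the second. However, an observer who must explain the first read at once has to use some $p_b$, and is then refuted by continuation~$b$.

\emph{Strong linearizability} forbids such hindsight: the linearization of an execution must extend the linearizations of its prefixes. Golab, Higham, and Woelfel introduced it after showing that a merely linearizable library can change the outcome distribution of a randomized client~\cite{GHW11}. The two conditions correspond to two views of refinement. Linearizability is trace inclusion in the atomic object, whereas strong linearizability is forward simulation by the atomic object~\cite{Rad17,AE19}. In other words, it asks for a single strategy, which we call a \emph{resolver}, that settles the nondeterminism of the atomic object by looking only at the past.

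In this paper, we ask whether the existence of a resolver can be decided for finite-state libraries. The answer is negative for most objects in common use, and the cause is visible in the example. The scheduler wins only by reacting to the choice of the resolver. We show that such choices can be chained, so that the scheduler must follow \emph{all} of them in order to win. The resolver thereby gains control over the library, although the library cannot observe it.

\topic{Relation to earlier work.}
Much is known about the verification of ordinary linearizability. For a given number of threads and a specification given by a nondeterministic automaton, it is \textsc{ExpSpace}-complete~\cite{AMP00,Ham15}. For unboundedly many threads, Bouajjani, Emmi, Enea, and Hamza proved that it is undecidable in general, but \textsc{ExpSpace}-complete with fixed linearization points~\cite{BEEH13}. They later obtained decidability for data-independent implementations of several standard types~\cite{BEEH15}. Strong linearizability lies between the decidable and the undecidable condition of~\cite{BEEH13}. The undecidability proof given there uses a purpose-built specification and libraries that fail to be linearizable. It therefore applies neither to the standard types nor to libraries that are known to be linearizable.

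Research on strong linearizability has concentrated on which implementations exist~\cite{HHW12,ACE24} and on deductive proof methods~\cite{JJYH23,ZGT26}. We know of no earlier result on its decidability or complexity.

Several ingredients of our proofs come from elsewhere. Pending operations serve as counters in~\cite{BEEH13}, and as letters to be inserted into a word in~\cite{Ham15}. Checking a zero test on a side branch goes back to Lincoln et al.~\cite{LMSS92}. Letting the defending player of a game dictate the moves of the attacker is the forcing technique of Jan\v{c}ar and Srba~\cite{JS08}. That technique normally designs both systems under comparison. Our difficulty is that one of them is the atomic object of an arbitrary fixed type. The name ``resolver'' is borrowed from the theory of history-deterministic automata, which began with~\cite{HP06}.

\topic{Contributions of this paper.}
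First, we isolate a combinatorial property of types, the existence of a \emph{toll}, and show that every type with a toll can simulate alternating counter machines. All nontrivial strongly connected types have tolls. They include registers, snapshots, compare-and-swap, modular counters, and bounded queues and stacks. For each of them, strong linearizability of linearizable libraries is $\Pi^0_1$-complete (\cref{thm:undec}).

Second, we show that for these types the problem is \ExpTime-complete when the number of threads is part of the input (\cref{thm:bounded}). It remains decidable when only the number of concurrent updates is bounded (\cref{prop:readers}).

Third, we prove decidability without any bound on the threads for monotone types (\cref{thm:monotone}). A resolver for such a type faces boundedly many real decisions, but has unboundedly many options in each. We reduce these options to finitely many patterns, and then appeal to reachability in vector addition systems.

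\topic{Three applications.}
Our results classify completely the strongly connected types and the read-modify-write types. They show that one cannot decide whether a linearizable register can be proved correct by a forward simulation. Finally, they rule out computable cutoffs on the number of threads, as well as complete effective proof systems.

\section{Definitional Framework}\label{sec:defs}

All types and libraries in this paper are finite and are given explicitly.

\begin{definition}[type]
A \emph{type} is a tuple $T=(S,s_\init,M,V,\delta)$ with states $S$, initial state $s_\init$, methods $M$ (which include their arguments), responses $V$, and a function $\delta\colon S\times M\to S\times V$. If $\delta(s,m)=(s',v)$, there is an edge from $s$ to $s'$ labeled by the \emph{letter} $(m,v)$. We assume that all states are reachable. A word $x$ of letters is \emph{legal from $s$} if it labels a walk from $s$, and then $s\cdot x$ denotes the end of this walk. A word is \emph{possible} if it is legal from some state, and \emph{impossible} otherwise.
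\end{definition}

A type is \emph{trivial} if the response of each method is the same in all states. It is \emph{strongly connected} if its graph is, and \emph{cyclic} if its graph has a cycle through at least two states. It is \emph{readable} if it has a method $\op{read}$ with $\delta(s,\op{read})=(s,s)$ for all $s$. It is a \emph{read-modify-write} type if every method returns the state in which it is applied.

\begin{definition}[library]
A \emph{library} $L$ for $T$ has a set $G$ of shared states with an initial state, and pairwise disjoint sets $Q_m$ of local states for $m\in M$, whose union is $Q$. Each $Q_m$ contains an entry state $q_m$. Some local states are \emph{return states}, and each of these carries a response. A \emph{transition} has the form $(g,q)\to(g',q')$, where $q,q'$ belong to the same method and $q$ is not a return state.

An \emph{execution} is a finite sequence of events, starting from the initial shared state with no operations. A \emph{call} creates an operation with a fresh name in some entry state. A \emph{step} applies a transition to the shared state and to the local state of one operation. A \emph{return} removes an operation that is in a return state, and outputs the response of that state. An operation is \emph{pending} between its call and its return. An execution is \emph{$k$-bounded} if at most $k$ operations are pending at any time.
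\end{definition}

Thus $k$-bounded executions are those of $k$ threads, and a step is an atomic access to one finite shared variable. A library is \emph{deterministic} if each pair $(g,q)$ has at most one transition. It is \emph{$c$-step wait-free} if each pair $(g,q)$ has a transition unless $q$ is a return state, and no operation takes more than $c$ steps.

\begin{definition}[resolver]
A \emph{linearization} of an execution $h$ is a sequence of distinct operations of $h$, each labeled with its method and a response, such that
(i)~every operation that has returned occurs with its actual response,
(ii)~if $o$ returns before $o'$ is called and $o'$ occurs, then $o$ precedes $o'$, and
(iii)~the word of labels is legal from $s_\init$.
A \emph{resolver} maps every execution $h$ to a linearization $f(h)$ of $h$, in such a way that $f(h)$ is a prefix of $f(h')$ whenever $h$ is a prefix of $h'$.
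\end{definition}

A library is \emph{linearizable} if each execution has a linearization, and \emph{strongly linearizable} if it has a resolver. It is \emph{strongly linearizable for $k$ threads} if it has a resolver defined on the $k$-bounded executions.

\begin{lemma}\label{lem:compact}
A library is strongly linearizable iff it is strongly linearizable for $k$ threads for every $k$.
\end{lemma}

Our algorithms work on the following game, in which operations are only counted.

\begin{definition}[linearization game]
Let $\Theta=V\cup\{\bot\}$. Every pending operation has a \emph{status} in $\Theta$, and is \emph{open} if its status is $\bot$. A position is a triple $(g,s,\mu)$ with $g\in G$ and $s\in S$, where $\mu\colon Q\times\Theta\to\NN$ counts the pending operations by local state and status. To \emph{linearize} an open operation of method $m$, where $\delta(s,m)=(s',v)$, is to replace $s$ by $s'$ and to give the operation status $v$.

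The game starts in the initial states with $\mu=0$. Scheduler chooses the events. Calls create open operations, and steps preserve statuses. Suppose that an operation $o$ returns $v$. If $o$ is open, Resolver must give an \emph{answer}: she linearizes a sequence of open operations that ends with $o$ and gives $o$ status $v$. Scheduler wins if there is no answer, or if $o$ already has a status in $V\setminus\{v\}$. Otherwise $o$ is removed and the play continues. Resolver wins the infinite plays.
\end{definition}

\begin{lemma}\label{lem:game}
The winner of a position does not change if Resolver may also linearize open operations before any event. A library is strongly linearizable iff Resolver wins the game. The same holds if a bound on the pending operations of some methods is imposed on both the executions and the game.
\end{lemma}

\section{Undecidability of Strong Linearizability}\label{sec:undec}

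An open operation is a resource for the resolver, who can spend it to explain a surprising response. We first describe how to make her spend such resources, and then use this to simulate counter machines.

\subsection{Types with Tolls}

\begin{definition}[toll]
A \emph{toll} of $T$ consists of a state $s$, a word $w=e_1\cdots e_n$ of $n\ge1$ letters, and a word $\rho=\rho_0\rho_1\cdots\rho_n$ such that
\begin{enumerate}
\item $s\cdot w=s$,
\item $s\cdot\rho_0e_1\rho_1\cdots e_n\rho_n=s$, and
\item $\rho$ contains $n$ pairwise non-overlapping impossible factors.
\end{enumerate}
\end{definition}

We call $n$ pending operations, one for each position of $w$, a \emph{batch}. By (1), an unused batch can be linearized without a net effect. By (2), it can instead \emph{pay} for a sequential run of $\rho$. By (3), fewer than $n$ operations cannot pay.

\begin{example}
For the one-bit register, write $W_i$ for a write of $i$ and $R_i$ for a read that returns $i$. Then $s=0$, $w=W_1W_0$, and $\rho=R_0R_1R_1R_0$ form a toll. The interleaving is $R_0W_1R_1R_1W_0R_0$, and the impossible factors are $R_0R_1$ and $R_1R_0$.
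\end{example}

\begin{proposition}\label{prop:tolls}
A type has a toll in each of the following cases.
\begin{enumerate}
\item It is nontrivial and strongly connected.
\item It is a cyclic read-modify-write type.
\item It is cyclic and readable. In this case, $\rho$ can be chosen to consist of reads.
\end{enumerate}
\end{proposition}

\subsection{From Counter Machines to Libraries}

An \emph{alternating counter machine} $\CM$ has finitely many counters over $\NN$ and finitely many labels. Each label carries one of the six instructions in the lower part of \cref{fig:program}. A configuration consists of a label and the counter values. The \emph{accepting} configurations form the least set that contains every configuration at \textbf{accept}, every configuration at \textbf{and} both of whose successors are accepting, and every other configuration that has an accepting successor. Configurations at \textbf{reject} have no successors. The machine \emph{accepts} if the configuration with the initial label $\ell_\init$ and zero counters is accepting. This is witnessed by a finite tree of configurations, and $\CM$ accepts \emph{within $N$} if the counters sum to at most $N$ throughout some such tree.

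\begin{theorem}\label{thm:reduction}
Fix a type with a toll, and let $n=|w|$. From an alternating counter machine $\CM$, one can construct in polynomial time a library $L_\CM$ with the following properties.
\begin{enumerate}
\item If $\CM$ accepts within $N$, then $L_\CM$ is not strongly linearizable for $n(N+3)+1$ threads.
\item If $\CM$ does not accept, then $L_\CM$ is strongly linearizable.
\item In either case, $L_\CM$ is linearizable.
\end{enumerate}
\end{theorem}

We give the construction and its intuition here, and verify it in the appendix.

\topic{Roles and Actions.}
Batches wait in \emph{roles}. There is one role for each counter, one role $\aud$, and three further roles, called \emph{flags}. Besides the entry states, the library has a return state $r_e$ for each letter $e=(m,v)$, which belongs to $m$ and returns $v$. For each role $j$ and each $i\le n$, it has a \emph{parked} state $(j,i)$, which belongs to the method $m_i$ of $e_i$. An \emph{action} changes the local state of one operation in one of four ways, where $c$ is a counter:
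\[
\begin{array}{ll}
\op{serve}(m,v)\colon\ q_m\to r_{(m,v)}, &\qquad \op{park}(j,i)\colon\ q_{m_i}\to(j,i),\\[2pt]
\op{move}(c,i)\colon\ (c,i)\to(\aud,i), &\qquad \op{release}(j,i)\colon\ (j,i)\to r_{e_i}.
\end{array}
\]
The \emph{macro} $\op{Serve}(x)$ serves the letters of $x$ in order. The macros $\op{Park}(j)$, $\op{Move}(c)$, and $\op{Release}(j)$ perform the respective action for $i=1,\dots,n$.

\topic{The Program.}
The shared state is the control state of the nondeterministic program in \cref{fig:program}. The variables $\old,\new_0,\new_1$ hold the three flags in some order, and $\iota$ is a word with $s_\init\cdot\iota=s$. A transition of $L_\CM$ consists of a sequence of choices, jumps, and swaps, followed by one action. If several sequences give the same transition, we associate it with one of them. An action is available only if some operation is in its source state, so an empty role cannot be released or moved. All instances of $\op{Test}$ share the control states of their last line.

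\begin{figure}[t]
\centering
\fbox{$\begin{array}{ll}
\op{Start} & \op{Serve}(\iota);\ \op{Park}(\old);\ \op{Serve}(\rho);\ \op{Fork}(\ell_\init,\ell_\init)\\[4pt]
\op{Fork}(X_0,X_1) & \op{Park}(\new_0);\ \op{Park}(\new_1);\ \op{Serve}(\rho);\\
 & \text{either choose } b\in\{0,1\};\ \op{Release}(\old);\ \op{Release}(\new_{1-b});\\
 & \qquad\text{swap } \old \text{ and } \new_b;\ \text{go to } X_b\\
 & \text{or choose a counter } c;\ \op{Move}(c);\ \text{go to }\op{Test}(\{\aud\})\\[4pt]
\op{Test}(R) & \text{any number of times: choose a role } j\notin R;\ \op{Release}(j)\\
 & \op{Serve}(\rho);\ \text{stop}\\[4pt]
\hline\\[-8pt]
\textbf{inc}(c,\ell') & \op{Park}(c);\ \text{go to }\ell'\\
\textbf{test}(c,\ell',\ell'') & \text{either } \op{Fork}(\ell',\op{Test}(\{\old,c\}))\\
 & \text{or } \op{Release}(c);\ \text{go to }\ell''\\
\textbf{or}(\ell',\ell'') & \text{go to }\ell'\text{ or to }\ell''\\
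\textbf{and}(\ell',\ell'') & \op{Fork}(\ell',\ell'')\\
\textbf{accept} & \op{Test}(\{\old\})\\
\textbf{reject} & \text{stop}
\end{array}$}
\caption{The program of $L_\CM$. The instruction $\textbf{test}(c,\ell',\ell'')$ jumps to $\ell'$ if $c=0$, and otherwise decrements $c$ and jumps to $\ell''$. The set $R$ is evaluated when $\op{Test}(R)$ is entered.}
\label{fig:program}
\end{figure}

\topic{Forks, Tests, and Audits.}
The first run of $\rho$ puts the resolver in debt, in the sense that she has spent the old batch. At a fork, she must then pay with one of the two new batches. If the scheduler keeps that batch, the debt is renewed. If he keeps the other one, she owns an unspent old batch, with which she pays the next toll while saving both new batches, and so on forever. The scheduler must therefore take the branch that she selects.

In a test, she needs an unspent batch in one of the roles of $R$. This lets her challenge a false claim that a counter is zero. It also defeats her at \textbf{accept} if she is still in debt. Finally, she might pay at a fork with operations that belong to a counter. The second alternative of the fork, the \emph{audit}, punishes this.

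\smallskip
The operations of $L_\CM$ may block. For readable types this can be avoided: an operation that steps out of turn switches the library to a correct atomic mode, and reads take over the nondeterministic choices.

\begin{proposition}\label{prop:waitfree}
For a cyclic readable type, \cref{thm:reduction} holds with a library that is deterministic and $3$-step wait-free.
\end{proposition}

\begin{theorem}\label{thm:undec}
Let $T$ be a fixed type with a toll, such as any nontrivial strongly connected type. Strong linearizability of libraries for $T$ is $\Pi^0_1$-complete, and it is hard already for linearizable libraries. If $T$ is cyclic and readable, as is the one-bit register, then it is hard already for linearizable, deterministic, $3$-step wait-free libraries.
\end{theorem}

\section{Decidable Cases}\label{sec:dec}

The reduction uses unboundedly many pending updates and unboundedly many changes of the abstract state. We now restrict each of these in turn.

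\subsection{Bounded Concurrency}

\begin{theorem}\label{thm:bounded}
Given $T$, $L$, and $k$ in binary, strong linearizability for $k$ threads is in \ExpTime, and it is in \textsc{PTime} for fixed $k$. For every fixed type with a toll, it is \ExpTime-complete, even for $k$ in unary and under the restrictions on libraries in \cref{thm:undec}.
\end{theorem}

A method is \emph{read-only} if it never changes the state. Operations of the other methods are \emph{updates}. The next result covers, for instance, a register with one writer and arbitrarily many readers. It is proved by backward saturation, as for monotonic games~\cite{ABO08}.

\begin{proposition}\label{prop:readers}
Given $T$, $L$, and $k$, it is decidable whether $L$ has a resolver on the executions in which at most $k$ updates are pending at any time.
\end{proposition}

\subsection{Monotone Types}

\begin{definition}[monotone type]
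A type is \emph{monotone} if it is not cyclic, and every letter that labels a self-loop at a state $s$ labels only self-loops at the states reachable from $s$.
\end{definition}

Examples are test-and-set, consensus, bounded max registers, saturating counters, and grow-only sets over a finite universe.

\begin{theorem}\label{thm:monotone}
Given a monotone type $T$ and a library $L$, strong linearizability is decidable. The problem is \textsc{Ackermann}-complete, and it is hard for a fixed read-modify-write type with three states.
\end{theorem}

The proof has three parts. First, if the letter of a returning operation is a self-loop at the current state, Resolver can safely linearize this operation alone. Every other answer changes the state, so a play contains fewer than $|S|$ real decisions.

Second, we bound the options in these decisions. For positions $p=(g,s,\mu)$ and $p'=(g,s,\mu')$ with equally many operations in each local state, write $p\preceq_K p'$ if, for all $q\in Q$ and $\tau\in\Theta$,
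\[
\mu'(q,\bot)\ge\mu(q,\bot)
\qquad\text{and}\qquad
\mu'(q,\tau)>\mu(q,\tau)\ \Rightarrow\ \mu(q,\tau)\ge K .
\]
So Resolver loses no open operations, and only statuses that are already frequent become more frequent.

\begin{lemma}\label{lem:saturation}
For a monotone type and a library, one can compute an exponentially bounded $K\ge1$ such that, if $p\preceq_K p'$ and Resolver wins from $p$, then she wins from $p'$.
\end{lemma}

Resolver may therefore treat all but boundedly many open operations of a local state alike, which leaves finitely many patterns of answers.

Third, the winning region of Scheduler is then defined by an existential formula in which reachability in a vector addition system with states (VASS) occurs only positively. Such formulas can be decided.

\section{Applications}\label{sec:apps}

We draw three consequences for the verification of concurrent objects.

\subsection{Classifying Types}

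A trivial type has the same legal words as a type with one state, which is monotone. In a read-modify-write type, each letter labels at most one edge, so the type is monotone iff it is not cyclic. Hence \cref{prop:tolls,thm:undec,thm:monotone} give two dichotomies.

\begin{corollary}
For a strongly connected type, strong linearizability is decidable iff the type is trivial. For a read-modify-write type, it is decidable iff the type is not cyclic.
\end{corollary}

For example, the problem is decidable for test-and-set, and becomes undecidable when a reset method is added.

\subsection{Checking Forward Simulation}

Forward simulations are a standard way to prove linearizability, and one would like to know in advance whether such a proof exists. A library is strongly linearizable iff there is a forward simulation from it to the atomic object of its type~\cite{Rad17,AE19}. \cref{thm:undec} thus yields the following.

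\begin{corollary}
It is undecidable whether a given linearizable, deterministic, wait-free library for the one-bit register has a forward simulation to the atomic register.
\end{corollary}

\subsection{Cutoffs and Proof Systems}

By \cref{lem:compact}, every violation appears with finitely many threads. A computable bound on their number would decide the problem by \cref{thm:bounded}. Moreover, a $\Pi^0_1$-hard set is not recursively enumerable.

\begin{corollary}
Let $T$ have a toll. No computable function of the library bounds the least number of threads for which strong linearizability fails. No sound proof system with a recursively enumerable set of theorems proves strong linearizability of all strongly linearizable libraries for $T$.
\end{corollary}

Completeness results for deductive methods, as in~\cite{JJYH23,ZGT26}, must therefore be relative to the underlying logic, even for finite-state code.

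\section{Conclusion}

We showed that strong linearizability is undecidable for every nontrivial strongly connected type, and that knowing the library to be linearizable does not help. The cause is a debt that the resolver passes from one batch of pending operations to the next, and through which she steers the scheduler. Decidability is recovered by bounding the threads, by bounding the updates, or by requiring the type to be monotone. Our classification does not cover all finite types. For example, it leaves open the types that are neither cyclic nor monotone. Our lower bounds also use atomic read-modify-write steps, and we leave open the case of libraries that access shared memory only by separate reads and writes.

\begin{thebibliography}{99}
\bibitem{ABO08} P.~A. Abdulla, A.~Bouajjani, and J.~d'Orso. Monotonic and downward closed games. \emph{J. Log. Comput.}, 18(1), 2008.
\bibitem{AMP00} R.~Alur, K.~L. McMillan, and D.~Peled. Model-checking of correctness conditions for concurrent objects. \emph{Inf. Comput.}, 160(1--2), 2000.
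\bibitem{ACE24} H.~Attiya, A.~Casta\~neda, and C.~Enea. Strong linearizability using primitives with consensus number 2. In \emph{PODC}, 2024.
\bibitem{AE19} H.~Attiya and C.~Enea. Putting strong linearizability in context: Preserving hyperproperties in programs that use concurrent objects. In \emph{DISC}, 2019.
\bibitem{BEEH13} A.~Bouajjani, M.~Emmi, C.~Enea, and J.~Hamza. Verifying concurrent programs against sequential specifications. In \emph{ESOP}, 2013.
\bibitem{BEEH15} A.~Bouajjani, M.~Emmi, C.~Enea, and J.~Hamza. On reducing linearizability to state reachability. In \emph{ICALP}, 2015.
\bibitem{CKS81} A.~K. Chandra, D.~Kozen, and L.~J. Stockmeyer. Alternation. \emph{J. ACM}, 28(1), 1981.
\bibitem{CO21} W.~Czerwi\'nski and \L.~Orlikowski. Reachability in vector addition systems is Ackermann-complete. In \emph{FOCS}, 2021.
\bibitem{DDMM12} P.~Darondeau, S.~Demri, R.~Meyer, and C.~Morvan. Petri net reachability graphs: Decidability status of first order properties. \emph{Log. Methods Comput. Sci.}, 8(4), 2012.
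\bibitem{GS66} S.~Ginsburg and E.~H. Spanier. Semigroups, Presburger formulas, and languages. \emph{Pacific J. Math.}, 16(2), 1966.
\bibitem{GHW11} W.~Golab, L.~Higham, and P.~Woelfel. Linearizable implementations do not suffice for randomized distributed computation. In \emph{STOC}, 2011.
\bibitem{Ham15} J.~Hamza. On the complexity of linearizability. In \emph{NETYS}, 2015.
\bibitem{HHW12} M.~Helmi, L.~Higham, and P.~Woelfel. Strongly linearizable implementations: Possibilities and impossibilities. In \emph{PODC}, 2012.
\bibitem{HP06} T.~A. Henzinger and N.~Piterman. Solving games without determinization. In \emph{CSL}, 2006.
\bibitem{HW90} M.~Herlihy and J.~M. Wing. Linearizability: A correctness condition for concurrent objects. \emph{ACM Trans. Program. Lang. Syst.}, 12(3), 1990.
\bibitem{JS08} P.~Jan\v{c}ar and J.~Srba. Undecidability of bisimilarity by Defender's forcing. \emph{J. ACM}, 55(1), 2008.
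\bibitem{JJYH23} P.~Jayanti, S.~Jayanti, U.~Y. Yavuz, and L.~Hernandez. A universal technique for machine-certified proofs of linearizable algorithms. arXiv:2302.00737, 2023.
\bibitem{Ler21} J.~Leroux. The reachability problem for Petri nets is not primitive recursive. In \emph{FOCS}, 2021.
\bibitem{LS19} J.~Leroux and S.~Schmitz. Reachability in vector addition systems is primitive-recursive in fixed dimension. In \emph{LICS}, 2019.
\bibitem{LMSS92} P.~Lincoln, J.~Mitchell, A.~Scedrov, and N.~Shankar. Decision problems for propositional linear logic. \emph{Ann. Pure Appl. Logic}, 56, 1992.
\bibitem{May84} E.~W. Mayr. An algorithm for the general Petri net reachability problem. \emph{SIAM J. Comput.}, 13(3), 1984.
\bibitem{Min67} M.~Minsky. \emph{Computation: Finite and Infinite Machines}. Prentice-Hall, 1967.
\bibitem{Par66} R.~Parikh. On context-free languages. \emph{J. ACM}, 13(4), 1966.
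\bibitem{Rad17} A.~Rady. Characterizing implementations that preserve properties of concurrent randomized algorithms. Master's thesis, York University, 2017.
\bibitem{ZGT26} Z.~Zhang, S.~O. Gregersen, and J.~Tassarotti. Completeness of logical atomicity for linearizability in concurrent separation logic. arXiv:2607.11435, 2026.
\end{thebibliography}

\newpage
\section*{Appendix: Omitted Proofs}

\subsubsection*{Proofs of \cref{sec:defs}}

\begin{proof}[Proof of \cref{lem:compact}]
A resolver restricts to the $k$-bounded executions. Conversely, suppose that there is a resolver for every $k$. Each execution has a finite nonempty set of linearizations, so the product of these sets is compact. Each requirement that $f(h)$ be a prefix of $f(h')$ defines a closed subset of the product. Finitely many requirements involve only $k$-bounded executions for some $k$, and can thus be met together. By compactness, all of them can.
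\end{proof}

\begin{proof}[Proof of \cref{lem:game}]
Operations with the same local state and status are interchangeable, so we may give them names. Suppose that Resolver wins from a position using the additional moves. In the original game, she simulates this strategy privately, and records the sequence $x$ of operations that it has linearized. She actually linearizes only the shortest prefix of $x$ that contains all those operations of $x$ that have returned. This prefix grows only when an operation outside it returns, and it then grows by open operations, ending with the returning one. All statuses that she assigns agree with the simulated ones, so she wins.

A resolver $f$ gives a winning strategy with the additional moves: at each event, linearize the operations by which $f$ grows. If the event is the return of an open operation $o$, the part up to $o$ is the answer. Conversely, given a winning strategy, let $f(h)$ be the concatenation of its answers along $h$. This is monotone with respect to prefixes and satisfies (i) and (iii). It satisfies (ii) because each operation is appended between its call and its return. None of this is affected by a bound on pending operations.
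\end{proof}

\subsubsection*{Proofs of \cref{sec:undec}}

\begin{proof}[Proof of \cref{prop:tolls}]
(1) Call a letter $e$ \emph{essential} if there is a possible word $xey$ such that $xy$ is impossible. Deleting a letter that is not essential from a possible word leaves it possible.

Some letter is essential. Indeed, by nontriviality there are edges labeled $(m,v)$ and $(m,v')$ with $v\ne v'$. By strong connectivity, every word over these two letters is a scattered subword of a possible word. If no letter were essential, all $2^j$ such words of length $j$ would be possible. But at most one of them is legal from each state, which is a contradiction for $2^j>|S|$.

Take a closed walk that contains an essential letter, and let $u$ be its label with the other, nonessential letters deleted. Then $u$ is nonempty and $u^{|S|}$ is possible. By the pigeonhole principle, $s\cdot u^t=s$ for some state $s$ and some $t\ge1$. Let $w=u^t=e_1\cdots e_n$. Every $e_i$ is essential, so we can choose a walk labeled $x_ie_iy_i$ with $x_iy_i$ impossible. By strong connectivity, these $n$ walks can be joined, in this order, into a closed walk at $s$. Let $\rho$ be its label with the $n$ displayed letters $e_i$ deleted. The factors $x_iy_i$ of $\rho$ do not overlap, so this is a toll.

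For the other two cases, let $w=e_1\cdots e_n$ label a simple cycle with $n\ge2$, where $e_i$ leads from $s_{i-1}$ to $s_i$, and let $s=s_0=s_n$. Indices are taken modulo $n$.

(2) The word $e_{i-1}e_{i+1}$ is impossible, since $e_{i-1}$ leads only to $s_{i-1}$ and $e_{i+1}$ is legal only from $s_i\ne s_{i-1}$. Obtain $\rho$ from $(www)^n$ by deleting, for each $i$, the $i$th letter of the middle $w$ in the $i$th block. Each block then contains an impossible factor.

(3) Let $R_i=(\op{read},s_i)$. Take $\rho_0=\rho_n=R_0$, and $\rho_i=R_iR_i$ for $0<i<n$. Then $\rho$ is the concatenation of the $n$ impossible words $R_{i-1}R_i$.
\end{proof}

\begin{proof}[Proof of \cref{thm:reduction}]
The program has polynomially many control states, and its transitions can be computed by graph reachability. We prove the three properties in order.

\topic{Property 1.}
Let $\CM$ accept within $N$, and suppose that $f$ is a resolver for $n(N+3)+1$ threads. We build an execution $h$ macro by macro. Every operation is called just before its first step, and returns as soon as it reaches a return state. Between macros, the pending operations are thus exactly the parked ones. The operations parked by one macro form a batch, and we always move or release a batch as a whole. A batch is \emph{damaged} if at least one of its operations occurs in $f(h)$. A damaged batch stays damaged as $h$ grows. We use the following fact.
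\begin{quote}
$(*)$ If $h'$ extends $h$ by $\op{Serve}(\rho)$, then $f(h')$ contains at least $n$ parked operations that are not in $f(h)$.
\end{quote}
To see this, note that the served operations run one after the other, so they occur in $f(h')$ in order, after the prefix $f(h)$. The operations of an impossible factor cannot be consecutive in $f(h')$. Hence some other operation lies strictly between the first and the last of them. It is not in $f(h)$, so it had not returned in $h$, and it is therefore parked. Non-overlapping factors give distinct operations. This proves $(*)$, which has two consequences.

\emph{(a) We reach a contradiction if $\op{Test}(R)$ is entered when the roles of $R$ hold just one batch, and this batch is damaged.} Indeed, we release all other batches and serve $\rho$. Fewer than $n$ parked operations are outside $f(h)$, contrary to $(*)$.

\emph{(b) If $\op{Fork}(X_0,X_1)$ is entered with a damaged old batch, then we can reach $X_0$ or $X_1$ with a damaged old batch and unchanged counter roles.} By $(*)$, serving $\rho$ in the fork adds to $f(h)$ a parked operation outside the old batch. If it belongs to the batch of a counter, we move that batch to $\aud$, and (a) gives a contradiction. So it belongs to $\new_b$ for some $b$, and we choose this $b$.

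By $(*)$, the old batch is damaged when $\op{Start}$ enters its fork. By (b), we reach $\ell_\init$ with the following invariant: the old batch is damaged, the only other batches belong to counters, and the current label and the numbers of these batches form a node of the acceptance tree. We now descend in the tree.
\begin{itemize}
\item At \textbf{inc}, at \textbf{or}, and at \textbf{test} with $c>0$, we follow the tree directly.
\item At \textbf{and}, we reach one of the two children by (b).
\item At \textbf{test} with $c=0$, we enter the fork. By (b), we reach either the child or $\op{Test}(\{\old,c\})$. In the latter case (a) applies, because role $c$ is empty.
\item At \textbf{accept}, (a) applies.
\end{itemize}
The tree is finite, so we arrive at a contradiction. At any time, at most $N+3$ batches and one further operation are pending.

\topic{Property 2.}
Suppose that $\CM$ does not accept. We define a resolver on all executions, which appends operations only at steps. An operation is \emph{open} until it is appended. An operation parked in $(j,i)$ is only ever appended with the letter $e_i$. The rules are as follows.
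\begin{itemize}
\item In $\op{Serve}(\iota)$, append each operation when it is served.
\item In $\op{Release}(j)$, append each operation when it is released, if it is still open.
\item In $\op{Serve}(\rho)$, \emph{pay} with a role $j$ specified below. That is, select an open operation in $(j,i)$ for each $i$, and follow the word $\rho_0e_1\rho_1\cdots e_n\rho_n$. At each step, append the operations of this word up to the one being served. At the last step, append also the remaining ones.
\end{itemize}
From the end of $\op{Serve}(\iota)$ until the last line of a test, the following invariants hold between macros.
\begin{enumerate}
\item[(I1)] The word appended so far leads from $s_\init$ to $s$.
\item[(I2)] For each role $j$, the number of operations in $(j,i)$ does not depend on $i$. We call it the number of batches of $j$. It is at most one if $j$ is a flag.
\item[(I3)] The operations of the counters and of $\aud$ are open. The operations of a flag are all open or all appended.
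\end{enumerate}
Indeed, a release appends either $w$ or nothing, a payment appends the closed walk of the toll, and outside tests we shall pay only with flags. Provided that a payment is always available, the appended word is legal at all times. Moreover, every operation is appended while it is pending, no later than the step that takes it to a return state, and with the response of that state. So the rules define a resolver.

It remains to choose the payments. Read the numbers of batches of the counters as counter values. Call a label \emph{safe} if it forms a nonaccepting configuration with the current values, and call $\op{Test}(\{\old,c\})$ \emph{safe} if $c>0$. We maintain:
\begin{enumerate}
\item[(I4)] Whenever a label is reached, it is safe or the old batch is open. Whenever $\op{Test}(R)$ is entered, some role of $R$ has an open batch.
\end{enumerate}
In $\op{Test}(R)$, no role of $R$ is released, so we can pay with such a role. For the first $\op{Serve}(\rho)$ of $\op{Start}$, we pay with $\old$.

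Consider $\op{Fork}(X_0,X_1)$. If the old batch is open, we pay with it. Both new batches stay open, so the old batch is open again at $X_0$ or $X_1$. If the old batch is not open, then some $X_b$ is safe:
\begin{itemize}
\item in $\op{Start}$, because $\CM$ does not accept;
\item at \textbf{and}, because the current label is safe by (I4);
\item at \textbf{test}, because $\op{Test}(\{\old,c\})$ is safe if $c>0$, and $\ell'$ is safe by (I4) if $c=0$.
\end{itemize}
We pay with $\new_b$. If the program continues at $X_b$, then (I4) holds because $X_b$ is safe. If it continues at $X_{1-b}$, then the open batch of $\new_{1-b}$ has become the old batch. If it audits, then the batch of $\aud$ is open by (I3), however we have paid.

Increments, decrements, and \textbf{or} lead from nonaccepting configurations to nonaccepting ones, and they do not touch the old batch. Note that a decrement is available only if $c>0$. Finally, a label carrying \textbf{accept} is never safe, so $\op{Test}(\{\old\})$ is entered with an open old batch. Hence (I4) is maintained.

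\topic{Property 3.}
Let $h$ be an execution, and let $b$ be the choice made in $h$ at the first fork, or $b=0$ if no choice has been made. No audit is possible at this fork, because the counters are empty. Apply the rules above along $h$, but pay at the first fork with $\new_{1-b}$. Then the old batch is open whenever a label is reached. So (I4) holds along $h$ whether or not $\CM$ accepts, and we obtain a linearization of $h$.
\end{proof}

\begin{proof}[Proof of \cref{prop:waitfree}]
Build $L_\CM$ from a toll in which $\rho$ consists of reads. We first claim that each control state $g$ determines a state $\sigma(g)\in S$ with the following property: whenever the rules of the previous proof have been followed up to $g$, all open parked operations can be legally appended, each with its letter $e_i$, so as to end in $\sigma(g)$.
\begin{itemize}
\item Until $\op{Serve}(\iota)$ is finished, nothing is parked. Let $\sigma(g)$ be the state reached by the served prefix.
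\item Between later macros, inside $\op{Move}$, and after stopping, the current state is $s$, and each index $i$ has equally many open parked operations. Append them as a power of $w$, and let $\sigma(g)=s$.
\item Inside $\op{Release}$ or $\op{Serve}(\rho)$, first complete the copy of $w$ that is in progress, if there is one. In the second case this is legal because the remaining letters of $\rho$ are reads, which can be omitted. Then continue as in the previous item, with $\sigma(g)=s$.
\item After $i<n$ actions of $\op{Park}$, append the complete open batches and then the $i$ new operations. Let $\sigma(g)=s\cdot e_1\cdots e_i$.
\end{itemize}

Call $g$ \emph{branching} if it has several outgoing transitions. This happens only between macros and after $\op{Serve}(\iota)$, where (I1) holds. At most one of these transitions is a $\op{serve}$, namely the start of the shared last line of the tests, since every other $\op{Serve}(\rho)$ follows a $\op{Park}$ without any choice. Order the transitions of $g$ so that this one, if present, is last.

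The new library has the same local states. Its shared states are the \emph{atomic} states $t\in S$ and the pairs $(g,d)$, where $d$ is a selected transition of $g$, or a dummy if there is none. Whenever the program enters $g$, the first transition is selected. An operation in a non-return state $q$ steps as follows.
\begin{enumerate}
\item In $(g,d)$, if the action of $d$ has source $q$, it performs $d$.
\item Otherwise, if $g$ is branching and $q=q_{\op{read}}$, it selects the cyclically next transition and enters $r_{(\op{read},s)}$.
\item In all other cases in $(g,d)$, it sets the shared state to $\sigma(g)$ and, in the same step, applies rule 4.
\item In an atomic state $t$, an operation in $(j,i)$ enters $r_{e_i}$ and leaves $t$ unchanged. An operation in $q_m$, where $\delta(t,m)=(t',v)$, enters $r_{(m,v)}$ and sets the shared state to $t'$.
\end{enumerate}
This library is deterministic and never blocks. An operation is parked at most once and moved at most once before it enters a return state, so it takes at most three steps.

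For Properties 2 and 3, treat the steps of rule 1 as before. Append a read of rule 2 at its step, which is legal by (I1). At a step of rule 3, first append all open parked operations, as in the claim. From then on, the shared state is the state reached by the linearization, and each operation that steps from an entry state is appended at that step.

For Property 1, insert complete reads at the branching states in order to select the desired transitions. This is possible because a $\op{serve}$ comes last in the order, and all other actions have sources other than $q_{\op{read}}$: the letters of $w$ change the state. The inserted reads lie outside the runs of $\rho$, and each returns at once. So $(*)$ and the bound on the threads are unaffected.
\end{proof}

\begin{proof}[Proof of \cref{thm:undec}]
For each $k$, the $k$-bounded game is finite. Membership in $\Pi^0_1$ thus follows from \cref{lem:compact,lem:game}. Halting of deterministic counter machines from zero counters is $\Sigma^0_1$-complete~\cite{Min67}. Hardness follows from \cref{thm:reduction,prop:waitfree}.
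\end{proof}

\subsubsection*{Proofs of \cref{sec:dec}}

\begin{proof}[Proof of \cref{thm:bounded}]
The number of functions $\mu$ of total size at most $k$ is bounded both by $(k+1)^{|Q||\Theta|}$ and by $(|Q||\Theta|+1)^k$. Let Resolver give an answer one operation at a time, while the position records the local state of the returning operation. We obtain a safety game of exponential size, and of polynomial size for fixed $k$. Safety games are solvable in linear time, so the upper bounds follow from \cref{lem:game}.

Acceptance by alternating Turing machines in polynomial space is \ExpTime-complete~\cite{CKS81}. Such a machine with $N$ binary cells is simulated by an alternating counter machine of polynomial size, which keeps each cell in a counter of value at most $1$, and the state and head position in the label. If this machine accepts, it accepts within $N$. By \cref{thm:reduction,prop:waitfree}, it accepts iff its library is not strongly linearizable for $n(N+3)+1$ threads. Since \ExpTime{} is closed under complement, hardness follows.
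\end{proof}

\begin{proof}[Proof of \cref{prop:readers}]
Consider the game with at most $k$ pending updates, and let $A_i$ be the set of positions from which Scheduler wins within $i$ events. Each return has finitely many answers, so $\bigcup_i A_i$ is his winning region.

Record an answer as a word of pairs of a local state and a response. For given start and end states in $S$ and a given last pair, the words that are consistent with $\delta$ form a regular language. Its Parikh image is effectively Presburger-definable~\cite{Par66,GS66}, and the Parikh vector of an answer determines both its availability and its effect on $\mu$. By induction, each $A_i$ is effectively Presburger-definable.

Each $A_i$ is closed under adding a read-only operation of any status. Indeed, Scheduler ignores this operation, and deleting it from an answer leaves an answer with the same effect on everything else. The remaining components of a position range over a finite set. By Dickson's lemma, the chain $A_0\subseteq A_1\subseteq\cdots$ stabilizes. We compute it until $A_i=A_{i+1}$, test the initial position, and apply \cref{lem:game}.
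\end{proof}

For the last two proofs, let $T$ be monotone. The \emph{height} of a state is the largest number of non-loop edges on a walk from it, which is less than $|S|$. We call a position \emph{winning} if Resolver wins from it, and \emph{losing} otherwise. The return of an open operation is \emph{quiet} if its letter labels a self-loop at the current state, and \emph{critical} otherwise. Every answer to a critical return contains a non-loop edge, and therefore decreases the height.

A \emph{free move} is a call, a step, the return of an operation whose status equals its response, or a quiet return that is answered by the returning operation alone. Free moves preserve the state of $T$ and the statuses of the remaining operations.

Free moves also lead from winning positions to winning positions. Only the quiet return of an operation $o$ needs an argument. Let $x\,o$ be a winning answer. By monotonicity, $o$ takes a self-loop after $x$. So the resulting position can also be obtained by answering with $o$ alone and then linearizing $x$. By \cref{lem:game}, answering with $o$ alone is winning.

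Call a position \emph{fatal} if it allows a return whose status is a different response, or a critical return all of whose answers lead to losing positions. Then
\begin{quote}
$(\dagger)$ a position is losing iff free moves lead from it to a fatal position.
\end{quote}
One direction follows from the previous paragraph. For the other, if no fatal position can be reached, Resolver makes free moves until the first critical return, and then gives a winning answer.

\begin{proof}[Proof of \cref{lem:saturation}]
Put $K_{-1}=1$, $J_j=|\Theta|K_{j-1}+|S|$, and $K_j=|Q||\Theta|J_j+1$. We show by induction on $j\ge0$ that $K_j$ works for all states of height at most $j$. Then $K=K_{|S|}$ proves the lemma.

Let $p=(g,s,\mu)$ be winning, let $p\preceq_{K_j}p'=(g,s,\mu')$, and suppose that $p'$ is losing. By $(\dagger)$, a sequence $\pi$ of free moves leads from $p'$ to a position $\bar p'$, with counts $\bar\mu'$, that is fatal because of the return of some operation $o$.

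\topic{Replaying the free moves.}
Mark $o$. For each $(q,\tau)$, mark also $\min(J_j,\bar\mu'(q,\tau))$ operations that have local state $q$ and status $\tau$ in $\bar p'$. At most $K_j$ operations are marked. We regard $p$ as a second assignment of statuses to the operations of $p'$, chosen so that
\begin{enumerate}
\item[(a)] every marked operation has the same status in both, and
\item[(b)] every operation that is open in $p$ is open in $p'$.
\end{enumerate}
To obtain it, let $\min(\mu(q,\tau),\mu'(q,\tau))$ operations of each class $(q,\tau)$ of $p'$ keep their status, and distribute the remaining statuses of $\mu$ arbitrarily within each local state. This minimum is either $\mu'(q,\tau)$ or at least $K_j$, so the operations that keep their status can include the marked ones. For $\tau=\bot$ the minimum is $\mu(q,\bot)$, which gives (b).

Play the events of $\pi$ from $p$. Newly called operations are open in both plays. By (b), the return of an operation that is open in the new play is quiet. The return of any other operation agrees with its status, since all positions reached so far are winning. So $\pi$ is a sequence of free moves from $p$, and leads to a winning position $\bar p$, with counts $\bar\mu$. Properties (a) and (b) still hold there. By (a), we have $\bar\mu(q,\tau)\ge\min(J_j,\bar\mu'(q,\tau))$. Hence $\bar p\preceq_{J_j}\bar p'$.

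The operation $o$ has the same status in both positions, and $\bar p$ is winning. So the return of $o$ is critical, and it has an answer in $\bar p$ that leads to a winning position $r$, with counts $\nu$. The state of $r$ has height at most $j-1$. For $j=0$, this is already a contradiction.

\topic{Copying the answer.}
By (b), the same answer is available in $\bar p'$. Let $E_q$ be the set of operations in local state $q$ that are open in $\bar p'$ but not in $\bar p$. If $E_q\ne\emptyset$, then $\bar\mu'(q,\bot)>\bar\mu(q,\bot)$, so $\bar p$ has at least $J_j$ open operations in $q$. Disregard $o$ and the operations that take non-loop edges in the answer, at most $|S|$ in total. Among the others, at least $K_{j-1}$ have a common status $\tau_q$ in $r$. If $\tau_q=\bot$, leave $E_q$ open. Otherwise, insert $E_q$ into the answer directly after one of these operations. It takes a self-loop and has the same method as the operations of $E_q$. They therefore all receive status $\tau_q$, and the rest of the answer is unaffected.

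Let $r'$, with counts $\nu'$, be the position that this answer yields from $\bar p'$. Every operation that is open in $r$ is open in $r'$. Suppose that $\nu'(q,\tau)>\nu(q,\tau)$. If $E_q\ne\emptyset$ and $\tau=\tau_q$, then $\nu(q,\tau)\ge K_{j-1}$ by the choice of $\tau_q$. Otherwise $\tau\ne\bot$, and the two answers add equally many operations to the class $(q,\tau)$. Then $\bar\mu'(q,\tau)>\bar\mu(q,\tau)$, and so $\nu(q,\tau)\ge\bar\mu(q,\tau)\ge J_j\ge K_{j-1}$. Thus $r\preceq_{K_{j-1}}r'$, and $r'$ is winning by induction. This contradicts the choice of $\bar p'$ and $o$.
\end{proof}

\begin{proof}[Proof of \cref{thm:monotone}]
We use that reachability between two given configurations of a VASS is decidable~\cite{May84} and \textsc{Ackermann}-complete~\cite{LS19,CO21,Ler21}. Let $K$ be as in \cref{lem:saturation}.

\topic{Finitely many patterns.}
Fix a state $s$ and the local state of an operation whose return is critical. A \emph{pattern} consists of two parts. The first is a sequence of at most $|S|+|Q||V|K$ local states, the \emph{core}, which describes an answer to this return. The second specifies, for some local states $q$, a number $k_q<K$ and a non-final occurrence of $q$ in the core that takes a self-loop. To apply the pattern, select distinct open operations for the core and, for each specified $q$, insert all but $k_q$ of the remaining open operations of $q$ after the specified occurrence. There are finitely many patterns. Each determines the new state of $T$, and both its applicability and its effect on $\mu$ are given by linear constraints.

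We claim that if there is a winning answer, then some pattern gives one. Take a winning answer. Call an operation \emph{plain} if it was open before the answer, is not the returning operation, and does not take a non-loop edge in the answer. Modify the answer for each $q$ as follows.
\begin{itemize}
\item If at least $K$ plain operations of $q$ stay open, leave all of them open.
\item Otherwise, let $k_q<K$ be the number that stay open. If at least $K$ plain operations of $q$ receive a common response, keep one of these in the core, and move all other linearized plain operations of $q$ directly after it.
\item In the remaining case, at most $|V|K$ plain operations of $q$ are linearized. Keep them in the core.
\end{itemize}
The core contains also the at most $|S|$ operations of the answer that are not plain. We have only deleted and inserted self-loops, so the result is an answer, and it is given by a pattern. If $r$ and $r'$ are the positions reached by the original and the modified answer, then $r\preceq_K r'$. The claim follows from \cref{lem:saturation}.

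\topic{Reduction to reachability.}
For fixed $s$, the free moves form a VASS with control states $G$ and counters $Q\times\Theta$. Write $\to_s^*$ for its reachability relation. By induction on the height of $s$, define
\[
\mathrm{Lose}_s(g,\mu)\ \equiv\ \bigvee_{g'\in G}\exists\mu'\colon\ (g,\mu)\to_s^*(g',\mu')\ \wedge\ \mathrm{Fatal}_s(g',\mu').
\]
Here $\mathrm{Fatal}_s(g',\mu')$ is the disjunction of two kinds of conditions. The first is $\mu'(q,v)\ge1$, for a return state $q$ and a response $v$ other than that of $q$. The second is, for a return state $q$ whose letter is not a self-loop at $s$,
\[
\mu'(q,\bot)\ge1\ \wedge\ \bigwedge_{P}\bigl(P\text{ is not applicable to }\mu'\ \vee\ \mathrm{Lose}_{s_P}(g',P(\mu'))\bigr),
\]
where $P$ ranges over the patterns for $s$ and $q$, and $s_P$ and $P(\mu')$ are the resulting state and counts. The state $s_P$ has smaller height than $s$. By $(\dagger)$ and the claim, $\mathrm{Lose}_s$ defines the losing positions with state $s$.

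At the initial position, we obtain an existential sentence over linear constraints and positive reachability atoms. Deciding it is standard (compare~\cite{DDMM12}). It is a finite disjunction of sentences
\[
\exists x_1,y_1,\dots,x_t,y_t\colon\ \varphi(x_1,y_1,\dots,x_t,y_t)\ \wedge\ \bigwedge_{i\le t}(g_i,x_i)\to_{s_i}^*(g'_i,y_i),
\]
where $\varphi$ is a Presburger formula and the vectors of variables are disjoint. The solutions of $\varphi$ form an effectively semilinear set~\cite{GS66}. So a VASS can generate an arbitrary solution in its counters, run the $i$th system on $x_i$ from $g_i$ to $g'_i$ for each $i$, and finally decrement corresponding counters of $x_i$ and $y_i$ together. It can end with all counters zero iff the sentence holds. All these constructions take elementary time, so by \cref{lem:game} the problem is in \textsc{Ackermann}.

\topic{Hardness.}
Let $T$ have states $0,1,2$, initial state $0$, and two methods that return the state in which they are applied. Method $a$ changes $0$ to $1$, method $b$ changes $1$ to $2$, and all other edges are self-loops. This type is monotone. Take a VASS whose transitions change at most one counter, by one. We ask whether it can go from its initial to its final control state with all counters zero at both ends, which is a normal form of reachability.

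The library simulates the control of the VASS. An increment of $c$ parks a fresh $b$-operation in a local state for $c$. A decrement releases such an operation with response $0$. A transition without effect serves $(b,0)$. In the final control state, the library may serve $(a,0)$ and then $(a,2)$, after which it stops.

If the target is reachable, then the impossible word $(a,0)(a,2)$ can be served sequentially with no other operation pending, so there is no resolver. Otherwise, some $b$-operation is parked whenever this word is served. Append every operation when it is served or released, and append a parked operation with the letter $(b,1)$ just before $(a,2)$. This operation never returns, so we obtain a resolver.
\end{proof}

\end{document}
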